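\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[Mordell curves of rank at least ten]{Pencils of binary cubics and infinitely many Mordell curves of rank at least ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1995, Mestre proved that infinitely many elliptic curves \(Y^2=X^3+k\) over \(\QQ\) have rank at least seven. We raise this bound to ten. Our curves are isogenous to plane cubics \(y^3=r(s,t)\), where \(r\) moves in a pencil of binary cubic forms. Nine of the points come from three triples of vectors, on each of which every form of the pencil is constant. The tenth comes from an identity \(s^3q_1+t^3q_2=h^3\), which also supplies rational points on the curve of genus one that parametrizes the family. The proof is unconditional and can be checked by hand.
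\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The elliptic curves over \(\QQ\) with \(j\)-invariant zero are the \emph{Mordell curves}
\[E_k\colon Y^2=X^3+k,\qquad k\in\QQ^*.\]
Two of them are isomorphic over \(\QQ\) exactly when the ratio of their parameters is a sixth power. It is an old problem to determine how large the rank of \(E_k(\QQ)\) can be, and in particular how large it can be for infinitely many sixth-power-free integers~\(k\). Mestre showed in 1992 that the rank is at least six infinitely often \cite{mestre92}. In 1995 he obtained seven \cite{mestre95}, a bound also reached by Kihara \cite{kihara}. Stewart and Top gave lower bounds for the number of Mordell curves of rank at least \(r\), for \(r\le 6\) \cite{stewart-top}; see \cite{chan} for recent proofs of some of their results. Computer searches by Quer \cite{quer}, and later by Elkies, have produced individual curves of higher rank. As far as we know, however, no infinite family of rank greater than seven appears in the literature.

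In this article we show that there is one.

\begin{theorem}\label{thm:main}
There are infinitely many sixth-power-free integers \(k\) for which the curve \(Y^2=X^3+k\) has rank at least \(10\) over \(\QQ\).
\end{theorem}

The curves come from a single pencil of binary cubic forms. Let
\begin{equation}\label{eq:data}
\begin{aligned}
q_1&=(s+27t)(s-78t)(s+321t),\\
q_2&=-1323\,(61s-4753t)(78s-4753t)(s+97t),\\
h&=s^2+90st-14259t^2.
\end{aligned}
\end{equation}
As we will verify in Section~\ref{sec:identity}, these forms satisfy
\begin{equation}\label{eq:identity}
s^3q_1+t^3q_2=h^3.
\end{equation}
Let \(D(u)\) be the discriminant of \(uq_1+q_2\). It is a polynomial of degree four in \(u\). Theorem~\ref{thm:main} will follow by specialization from the next result.

\begin{theorem}\label{thm:family}
There exist \(\alpha,\beta\in\QQ^*\) such that the plane cubic
\[B\colon\ \nu^3=\alpha\lambda^3+\beta\]
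has infinitely many rational points, and such that the elliptic curve
\begin{equation}\label{eq:family}
Y^2=X^3-432\,D(\lambda^3)
\end{equation}
has ten independent points over the function field \(\QQ(B)\). Seven of them are defined over \(\QQ(\lambda)\).
\end{theorem}

Theorem~\ref{thm:main} has the following consequence for other fields.

\begin{corollary}\label{cor:fields}
Over every number field \(K\), there are infinitely many isomorphism classes of elliptic curves with \(j\)-invariant zero and rank at least \(10\). If \(\sqrt{-3}\in K\), the same holds with rank at least \(20\).
\end{corollary}

The construction rests on a simple observation. Suppose that each form of a pencil takes the same value at three given rational vectors. For a form \(r\) of the pencil, the single condition that this value be a cube then gives three rational points on the curve \(y^3=r(s,t)\). Three such triples give nine points, and the three conditions define a diagonal plane cubic. The difficulty is that this cubic may have no rational point. The identity (\ref{eq:identity}) removes this difficulty, and it also contributes the tenth point.

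Several ingredients come from earlier work. The curves \(y^3=r(s,t)\), and the use of the cube of a quadratic polynomial to force points on them, appear in Mestre's constructions \cite{mestre92}. Taking a curve of genus one and positive rank as the base of a family goes back to N\'eron \cite{neron}, and was used for twists by Rubin and Silverberg \cite{rubin-silverberg}. We test independence by pulling back the invariant differential, as Stewart and Top do \cite{stewart-top}. Our results do not decide whether the ranks of Mordell curves are bounded.

Section~\ref{sec:cubics} recalls the covariants of a binary cubic and gives the test for independence. Section~\ref{sec:pencils} studies the triples of a general pencil, and Section~\ref{sec:explicit} those of the pencil (\ref{eq:data}). The results stated above are proved in Section~\ref{sec:proof}.

\section{Binary cubics and Mordell curves}\label{sec:cubics}

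\subsection{The covariants}
We recall some classical facts; see \cite[Ch.~24]{mordell}. A binary cubic \(r=as^3+bs^2t+cst^2+dt^3\) has the discriminant and covariants
\begin{align*}
\disc(r)&=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd,\\
H_r&=(b^2-3ac)s^2+(bc-9ad)st+(c^2-3bd)t^2,\\
G_r&=\partial_sr\,\partial_tH_r-\partial_tr\,\partial_sH_r.
\end{align*}
They satisfy \(G_r^2=4H_r^3-27\disc(r)\,r^2\). For \(g\in\mathrm{GL}_2\), we have
\begin{equation}\label{eq:covariance}
\begin{gathered}
H_{r\circ g}=\det(g)^2\,H_r\circ g,\qquad G_{r\circ g}=\det(g)^3\,G_r\circ g,\\
\disc(r\circ g)=\det(g)^6\disc(r).
\end{gathered}
\end{equation}
We say that \(r\) is \emph{nonsingular} if \(\disc(r)\neq0\). In this case the plane cubic \(C_r\colon y^3=r(s,t)\) is smooth, and there is a nonconstant morphism
\begin{equation}\label{eq:pi}
\pi_r\colon C_r\to E_{-432\disc(r)},\qquad (s:t:y)\mapsto\left(\frac{4H_r(s,t)}{y^2},\frac{4G_r(s,t)}{y^3}\right).
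\end{equation}
We write points of \(C_r\) as pairs \((v,y)\), where \(v=(s,t)\). For two vectors \(v_1=(s_1,t_1)\) and \(v_2=(s_2,t_2)\), we set \([v_1,v_2]=t_1s_2-s_1t_2\).

\subsection{A test for independence}
Let \(r_u\) be a family of nonsingular complex cubics, holomorphic in a parameter \(u\). A prime will denote the derivative with respect to \(u\). The group \(\mathrm{GL}_2(\CC)\) acts transitively, with finite stabilizers, on the nonsingular cubics. There is therefore a unique matrix \(A_u\) such that
\begin{equation}\label{eq:A}
r_u'(w)=(\dd r_u)_w(A_uw)\qquad\text{for all } w\in\CC^2.
\end{equation}
It is holomorphic in \(u\). Since (\ref{eq:A}) is a linear system for \(A_u\), this matrix is rational in \(u\) whenever \(r_u\) is. Define the quadratic form
\[Q_u(w)=[w,A_uw].\]
For a point \(P=(v(u),y(u))\) of \(C_{r_u}\) that is holomorphic in \(u\), with \(y\neq0\), define
\begin{equation}\label{eq:delta}
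\delta(P)=\frac{[v,v']+Q_u(v)}{y^2}.
\end{equation}

\begin{lemma}\label{lem:test}
Let \(P_1,\dots,P_N\) be such points, and let \(n_1,\dots,n_N\) be integers. If \(\sum n_i\pi_{r_u}(P_i)=0\) for every \(u\) in a disc, then \(\sum n_i\delta(P_i)=0\) on that disc.
\end{lemma}

\begin{proof}
Locally we may write \(r_u=r_*\circ g_u\), with \(r_*\) fixed and \(g=g_u\in\mathrm{GL}_2(\CC)\) holomorphic in \(u\). Then \(A_u=g^{-1}g'\). Let \(E_*\) be the target of \(\pi_{r_*}\). By (\ref{eq:covariance}), the map
\[(X,Y)\mapsto\bigl(X/\det(g)^2,\;Y/\det(g)^3\bigr)\]
is an isomorphism of elliptic curves onto \(E_*\) that takes \(\pi_{r_u}(v,y)\) to \(\pi_{r_*}(gv,y)\). The paths \(\gamma_i(u)=\pi_{r_*}(gv_i,y_i)\) thus satisfy \(\sum n_i\gamma_i=0\) on the fixed curve \(E_*\), and so \(\sum n_i\gamma_i^*(\dd X/Y)=0\).

The pull-back of \(\dd X/Y\) by \(\pi_{r_*}\) is a nonzero holomorphic form on \(C_{r_*}\). It hence equals \(c\,(t\,\dd s-s\,\dd t)/y^2\) for a constant \(c\neq0\). Consequently,
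\[\gamma_i^*\left(\frac{\dd X}{Y}\right)=c\,\frac{[gv_i,(gv_i)']}{y_i^2}\,\dd u=c\det(g)\,\delta(P_i)\,\dd u,\]
and the lemma follows.
\end{proof}

\section{Pencils of cubics and their triples}\label{sec:pencils}

By a \emph{pencil} we mean a two-dimensional vector space of binary cubics without a common zero in \(\PP^1\).

\begin{definition}
A \emph{triple} of a pencil \(V\) consists of three pairwise linearly independent vectors \(v_1,v_2,v_3\) such that
\[r(v_1)=r(v_2)=r(v_3)\qquad\text{for every } r\in V.\]
Its \emph{relation} is the point \(\xi=([v_2,v_3]:[v_3,v_1]:[v_1,v_2])\) of \(\PP^2\), so that \(\sum\xi_iv_i=0\). Its \emph{modulus} is
\[m=\frac{\xi_1^3+\xi_2^3+\xi_3^3}{\xi_1\xi_2\xi_3}.\]
\end{definition}

We consider triples up to a common nonzero factor, that is, as points of \(\PP^5\). The relation of a triple of modulus \(m\) lies on the Hesse cubic
\[\mathcal H_m\colon\ x_1^3+x_2^3+x_3^3=m\,x_1x_2x_3,\]
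which is smooth when \(m^3\neq27\). We will use the classical formula of Cauchy and Desboves: the \emph{tangential map}
\begin{equation}\label{eq:tangential}
(x_1:x_2:x_3)\mapsto\bigl(x_1(x_2^3-x_3^3):x_2(x_3^3-x_1^3):x_3(x_1^3-x_2^3)\bigr)
\end{equation}
preserves every \(\mathcal H_m\), and on a smooth one it is multiplication by \(-2\), with a flex as origin. For background on these curves, see \cite{artebani-dolgachev}.

\subsection{A normal form}
For \(\mu\in\CC\), let \(V_\mu\) be the pencil spanned by \(s^3-\mu s^2t-t^3\) and \(st^2\).

\begin{proposition}\label{prop:normal}
Let \(V\) be a complex pencil having a triple of modulus \(m\), with \(m^3\neq0,27\). Then:
\begin{enumerate}
\item a linear change of variables takes \(V\) to \(V_m\);
\item the modulus of every triple of \(V\) has cube \(m^3\);
\item the triples of \(V\) of modulus \(m\) form a curve isomorphic to a dense open subset of \(\mathcal H_m\), and the relation is not constant on this curve.
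\end{enumerate}
\end{proposition}

\begin{proof}
The pencil defines a map \(\PP^1\to\PP^1\) of degree three. By the Riemann--Hurwitz formula, either \(V\) is spanned by two cubes, or it contains a form with a double root and a simple one.

In the first case, we may assume that \(V\) is spanned by \(s^3\) and \(t^3\). A triple then has the form \(v_i=\zeta_i\,(s_0,\omega^it_0)\), where \(\zeta_i^3=1\) and \(\omega\) is a primitive cube root of unity. The three coordinates of its relation have the same cube. This gives \(m^3=27\), contrary to the hypothesis.

We may therefore assume that \(V\) is spanned by \(st^2\) and a form \(as^3+bs^2t+dt^3\). As there is no common zero, \(ad\neq0\). After rescaling \(s\) and \(t\), we have \(V=V_\mu\) for some \(\mu\).

Consider any triple \(v_i=(s_i,t_i)\) of \(V_\mu\). The form \(st^2\) has only two roots, so its value on the triple is not zero, and we scale the triple to make this value \(1\). With \(x_i=1/t_i\), we then have
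\[v_i=(x_i^2,\,1/x_i).\]
For a suitable \(u\), the form \(s^3-\mu s^2t+ust^2-t^3\) vanishes on the triple. Its roots are the three distinct numbers \(s_i/t_i=x_i^3\). Hence \(x_1^3+x_2^3+x_3^3=\mu\), and \(\zeta=x_1x_2x_3\) is a cube root of unity. The point \(x=(x_1:x_2:x_3)\) thus lies on \(\mathcal H_{\mu/\zeta}\). Since
\[[v_2,v_3]=-\zeta^{-1}x_1(x_2^3-x_3^3),\]
and similarly for the other two brackets, the relation of the triple is the image of \(x\) under (\ref{eq:tangential}). The modulus is therefore \(\mu/\zeta\). This shows that \(\mu^3=m^3\), and proves (2). Multiplying \(s\) by a cube root of unity, we may assume that \(\mu=m\), which proves (1).

Since \(m\neq0\), the triples of modulus \(m\) are now exactly those with \(\zeta=1\). They have the form
\begin{equation}\label{eq:param}
\bigl((x_1^2,x_2x_3),\ (x_2^2,x_3x_1),\ (x_3^2,x_1x_2)\bigr),
\end{equation}
where \(x\in\mathcal H_m\) has nonzero coordinates with distinct cubes. Conversely, let \(x\) be such a point. At each of the vectors in (\ref{eq:param}), the two generators of \(V_m\) take the values
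\[-(x_1^3x_2^3+x_2^3x_3^3+x_3^3x_1^3)\qquad\text{and}\qquad(x_1x_2x_3)^2.\]
So (\ref{eq:param}) is a triple, and it has modulus \(m\). We recover \(x\) from it as \((1/t_1:1/t_2:1/t_3)\). As the tangential map is not constant, this proves (3).
\end{proof}

\begin{corollary}\label{cor:infinite}
Let \(V\) be a pencil over \(\QQ\) having a rational triple of modulus \(m\neq0,3\). If \(\mathcal H_m(\QQ)\) is infinite, then the vectors in the rational triples of \(V\) determine infinitely many points of \(\PP^1\).
\end{corollary}

\begin{proof}
The triples of modulus \(m\) form a locally closed subvariety \(\mathcal T\subset\PP^5\) defined over \(\QQ\). By Proposition~\ref{prop:normal}, it is a smooth, geometrically irreducible curve of genus one. It has a rational point, and the relation gives a nonconstant morphism \(\mathcal T\to\mathcal H_m\) over \(\QQ\). The smooth completion of \(\mathcal T\) is thus isogenous to \(\mathcal H_m\) over \(\QQ\), and \(\mathcal T(\QQ)\) is infinite. By (\ref{eq:param}), the map that sends a triple to the direction of its first vector is not constant on \(\mathcal T\), so it has finite fibers.
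\end{proof}

\subsection{The form \texorpdfstring{\(Q_u\)}{Q} along a pencil}

\begin{lemma}\label{lem:three}
Let \(V\) be as in Proposition~\ref{prop:normal}, let \(f_1,f_2\) be a basis of \(V\), and let \(Q_u\) be the form attached to the family \(r_u=uf_1+f_2\). If \(w_1,w_2,w_3\in\CC^2\) are pairwise linearly independent, then the three rational functions \(u\mapsto Q_u(w_j)\) are linearly independent over \(\CC\).
\end{lemma}

\begin{proof}
The evaluations at \(w_1,w_2,w_3\) form a basis of the dual of the space of quadratic forms. We must thus prove that the three coefficients of \(Q_u\) are linearly independent functions of \(u\).

This property is unaffected by a constant linear change of variables. It is also unaffected by a change of basis of \(V\). Indeed, such a change replaces \(r_u\) by \(c(u)r_{\phi(u)}\), with \(\phi\) a M\"obius transformation. It then replaces \(A_u\) by the sum of \(\phi'(u)A_{\phi(u)}\) and a scalar matrix, and \(Q_u\) by \(\phi'(u)Q_{\phi(u)}\). By Proposition~\ref{prop:normal}, we may assume that \(r_u(T,1)\) is
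\[\rho(T)=T^3-mT^2+uT-1,\]
whose discriminant is \(\Delta=m^2u^2-4u^3-4m^3+18mu-27\).

Let \(w=(T,1)\) be a root of \(r_u\). The linear form \((\dd r_u)_w\) vanishes on \(w\), and so equals \(\partial_T\rho\cdot[w,\cdot\,]\). Equation (\ref{eq:A}) becomes \(T=\partial_T\rho\cdot Q_u(T,1)\). These conditions at the three roots determine \(Q_u\). For
\[R(T)=(mu-9)\,T^2+(2u^2-m^2u+3m)\,T+(2m^2-6u),\]
a direct expansion gives
\[\partial_T\rho\cdot R-\Delta\,T=\bigl(3(mu-9)T+6u^2-2m^2u\bigr)\,\rho.\]
Therefore \(Q_u(T,1)=R(T)/\Delta\). The middle coefficient of \(R\) is the only one of degree two in \(u\). The other two are linearly independent, because their determinant is \(2(m^3-27)\neq0\).
\end{proof}

\section{An explicit pencil}\label{sec:explicit}

\subsection{The identity}\label{sec:identity}
Suppose that the numbers \(a\), \(b\), \(y_i\) and \(z_i\), for \(i=1,2,3\), satisfy
\begin{equation}\label{eq:system}
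\begin{gathered}
y_1+y_2+y_3=z_1+z_2+z_3=0,\\
y_1y_2+y_2y_3+y_3y_1=z_1z_2+z_2z_3+z_3z_1=3b,\\
y_1y_2y_3+z_1z_2z_3=a^3.
\end{gathered}
\end{equation}
Let \(h=s^2+ast+bt^2\), and let
\begin{align*}
q_1&=\prod_{i}\bigl(s+(a-y_i)t\bigr)=(s+at)^3+3b(s+at)t^2-y_1y_2y_3\,t^3,\\
q_2&=\prod_{i}\bigl((a-z_i)s+bt\bigr)=(as+bt)^3+3b(as+bt)s^2-z_1z_2z_3\,s^3.
\end{align*}
Then both \(s^3q_1+t^3q_2\) and \(h^3\) are equal to
\[s^6+3as^5t+3(a^2+b)s^4t^2+(a^3+6ab)s^3t^3+3b(a^2+b)s^2t^4+3ab^2st^5+b^3t^6.\]

The triples of integers \((21,56,-77)\) and \((-31,-48,79)\) both have sum \(0\) and second symmetric function \(-4753\). Their products add up to \(-90552+117552=30^3\). Multiplying them by \(3\), we obtain the solution
\[y=(63,168,-231),\quad z=(-93,-144,237),\quad a=90,\quad b=-14259\]
of (\ref{eq:system}). It gives the forms (\ref{eq:data}), and this proves (\ref{eq:identity}).

\begin{remark}
The solution was found as follows. Let \(\omega\) be a primitive cube root of unity, and let \(\gamma,\eta\in\QQ(\omega)\). The numbers \(y_i=\Tr(\omega^i\gamma\eta)\) and \(z_i=\Tr(\omega^i\gamma\overline\eta)\) satisfy the first two lines of (\ref{eq:system}) for a suitable \(b\). The last line becomes \(\Tr(\gamma^3)\Tr(\eta^3)=a^3\). The possible values of each factor are the numbers of the form \(ef(e+f)\), with \(e,f\in\QQ\), and \((1\cdot4\cdot5)(2\cdot25\cdot27)=30^3\).
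\end{remark}

\subsection{Its rational triples}
From now on, \(q_1\), \(q_2\) and \(h\) are the forms (\ref{eq:data}). The six roots of \(q_1q_2\) are distinct, so \(q_1\) and \(q_2\) span a pencil \(V\). Neither \(s\) nor \(t\) vanishes at any of these roots, and, by (\ref{eq:identity}), neither does \(h\).

If \(w=(s,t)\) is a root of \(q_2\), then \(q_1(w)=(h(w)/s)^3\) by (\ref{eq:identity}). The vector \(sw/h(w)\) thus satisfies \(q_1=1\) and \(q_2=0\). Likewise, if \(w\) is a root of \(q_1\), the vector \(tw/h(w)\) satisfies \(q_1=0\) and \(q_2=1\). We obtain two rational triples \((v_{1j})\) and \((v_{2j})\) of \(V\), with
\begin{equation}\label{eq:twotriples}
(q_1,q_2)(v_{1j})=(1,0),\qquad (q_1,q_2)(v_{2j})=(0,1),\qquad j=1,2,3.
\end{equation}
Explicitly, they are
\begin{align*}
(v_{1j})&=\left(\frac{(4753,61)}{-920},\ \frac{(4753,78)}{-6479},\ \frac{(4753,-49)}{-6860}\right),\\
(v_{2j})&=\left(\frac{(-27,1)}{-15960},\ \frac{(78,1)}{-1155},\ \frac{(-321,1)}{59892}\right),
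\end{align*}
and their relations are, respectively,
\[\xi^{(1)}=(-11684:71269:11662),\qquad \xi^{(2)}=(1444:-77:1426).\]

\begin{proposition}\label{prop:explicit}
The pencil \(V\) satisfies the hypotheses of Proposition~\ref{prop:normal} and of Corollary~\ref{cor:infinite}.
\end{proposition}

\begin{proof}
Let \(m\) be the modulus of the second triple. Since \(\xi^{(2)}\equiv(4:3:1)\pmod 5\), the number \(m\) is integral at \(5\), and \(m\equiv1\pmod5\). In particular, \(m\neq0,3\), and \(\mathcal H_m\) has good reduction at \(5\). Reduction at an odd prime of good reduction is injective on rational torsion points \cite[Sect.~VII.3]{aec}. By Hasse's bound, \(\mathcal H_m(\QQ)\) has at most ten torsion points.

By Proposition~\ref{prop:normal}, the modulus of the first triple is a rational number with cube \(m^3\), so it equals \(m\). (Both are \(-44437719/1192136\).) Permuting the coordinates of \(\xi^{(1)}\), of \(\xi^{(2)}\) and of \((1:-1:0)\), we get \(6+6+3=15\) distinct rational points of \(\mathcal H_m\). Hence \(\mathcal H_m(\QQ)\) is infinite.
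\end{proof}

\section{The family of rank ten}\label{sec:proof}

\subsection{The base}
We first choose a third triple.

\begin{proposition}\label{prop:base}
There is a rational triple \((v_{3j})\) of \(V\) such that \(\alpha=q_1(v_{3j})\) and \(\beta=q_2(v_{3j})\) are nonzero, and such that the curve \(B\colon\nu^3=\alpha\lambda^3+\beta\) has infinitely many rational points.
\end{proposition}

\begin{proof}
A rational torsion point of a Mordell curve has order dividing \(6\) \cite[Exercise~10.19]{aec}. The quantity \(X^3/k\) is preserved by the isomorphisms over \(\CC\) between the curves \(E_k\). There is hence a finite set \(S\), independent of \(k\), that contains the value of \(X^3/k\) at every nonzero rational torsion point of every \(E_k\).

The rational function
\[\varphi=-4\,\frac{s^3t^3q_1q_2}{h^6}\]
on \(\PP^1\) is not constant. By Corollary~\ref{cor:infinite} and Proposition~\ref{prop:explicit}, some rational triple of \(V\) contains a vector \(w=(s_0,t_0)\) with \(\varphi(w)\notin S\cup\{0,\infty\}\). For this triple, \(\alpha\beta\neq0\) and \(h(w)\neq0\).

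The projective closure of \(B\) is \(C_f\), where \(f=\alpha s^3+\beta t^3\). By (\ref{eq:identity}),
\[f(w)=s_0^3\,q_1(w)+t_0^3\,q_2(w)=h(w)^3,\]
so \((w,h(w))\) is a rational point of \(C_f\). We have \(H_f=-9\alpha\beta st\), and the target of \(\pi_f\) is \(E_k\) for \(k=11664\,\alpha^2\beta^2\). The image of our point thus has
\[\frac{X^3}{k}=-4\,\frac{\alpha\beta s_0^3t_0^3}{h(w)^6}=\varphi(w),\]
and is of infinite order. Since \(C_f\) has a rational point, it is isogenous to \(E_k\) over \(\QQ\). It therefore has infinitely many rational points.
\end{proof}

\subsection{The ten points}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose \((v_{3j})\), \(\alpha\) and \(\beta\) as in Proposition~\ref{prop:base}. On \(B\), set \(u=\lambda^3\) and \(r_u=uq_1+q_2\). By (\ref{eq:twotriples}) and the equation of \(B\),
\[r_u(v_{1j})=\lambda^3,\qquad r_u(v_{2j})=1,\qquad r_u(v_{3j})=\nu^3.\]
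By (\ref{eq:identity}), we also have \(r_u(\lambda,1)=h(\lambda,1)^3\). The curve \(C_{r_u}\) thus has the following ten points over \(\QQ(B)\), where \(j=1,2,3\):
\begin{gather*}
P_0=\bigl((\lambda,1),\,h(\lambda,1)\bigr),\\
P_{1j}=(v_{1j},\lambda),\qquad P_{2j}=(v_{2j},1),\qquad P_{3j}=(v_{3j},\nu).
\end{gather*}
Their images under \(\pi_{r_u}\) lie on the curve (\ref{eq:family}), and all but the last three are defined over \(\QQ(\lambda)\). It remains to prove that these images are independent.

Suppose that they satisfy a linear relation with integer coefficients \(n_0\) and \(n_{ij}\). Apply Lemma~\ref{lem:test} on a small disc of \(B(\CC)\) on which \(u\) is a coordinate and \(D(u)\lambda\nu h(\lambda,1)\) does not vanish. The vectors \(v_{ij}\) are constant, and \(\lambda'=1/(3\lambda^2)\). We obtain
\begin{equation}\label{eq:relation}
n_0\,\frac{\frac13\lambda^{-2}+Q_u(\lambda,1)}{h(\lambda,1)^2}+\frac{L_1(u)}{\lambda^2}+L_2(u)+\frac{L_3(u)}{\nu^2}=0,
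\end{equation}
where \(L_i(u)=\sum_jn_{ij}Q_u(v_{ij})\in\CC(u)\). The left-hand side is a rational function on \(B\), so the equality holds in \(\CC(B)\).

Expand (\ref{eq:relation}) at a point of \(B\) where \(\lambda=0\). Since \(r_0=q_2\) is nonsingular, the coefficients of \(Q_u\) are power series in \(u=\lambda^3\). Since \(\beta\neq0\), so is \(\nu^{-2}\). None of the last three summands has therefore a term in \(\lambda^{-1}\). Write \(h(\lambda,1)=b+a\lambda+\lambda^2\), with \(a=90\) and \(b=-14259\). The coefficient of \(\lambda^{-1}\) in the first summand is \(-2an_0/(3b^3)\). Hence \(n_0=0\).

Since \(\alpha\beta\neq0\), the classes of \(u\) and \(\alpha u+\beta\) modulo cubes are independent in \(\CC(u)^*\). By Kummer theory, \(\lambda^{-2}\), \(1\) and \(\nu^{-2}\) are linearly independent over \(\CC(u)\). Equation (\ref{eq:relation}) now gives \(L_1=L_2=L_3=0\). By Lemma~\ref{lem:three}, all the \(n_{ij}\) vanish.
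\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of the previous proof, and regard \(B\) as a projective curve. The map \(u\colon B\to\PP^1\) is branched only over \(0\), \(\infty\) and \(-\beta/\alpha\). The corresponding members of the pencil each vanish on one of our three triples, and are thus nonsingular. It follows that \(D(u)\) has degree four, and that its roots are not branch values. As a function on \(B\), it has therefore a zero whose order is between \(1\) and \(4\).

At this zero, the elliptic surface (\ref{eq:family}) has bad reduction, so it is not birational over \(B\) to a product. Silverman's specialization theorem states that, for such an elliptic surface over a number field, the specialization map on sections is injective at all but finitely many rational points of the base (\cite[Thm.~C]{silverman83}, \cite[Thm.~III.11.4]{ataec}). By Theorem~\ref{thm:family}, there are hence infinitely many \(p\in B(\QQ)\) such that, for
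\[k(p)=-432\,D(u(p)),\]
the curve \(E_{k(p)}\) has rank at least \(10\) over \(\QQ\).

Finally, fix \(c\in\QQ^*\), and consider the curve over \(B\) defined by \(cz^6=-432\,D(u)\). Each of its geometric components is ramified over the zero found above, and so has genus at least two. By Faltings's theorem \cite{faltings}, this curve has finitely many rational points. Thus each class of \(\QQ^*\) modulo sixth powers contains \(k(p)\) for only finitely many \(p\). The numbers \(k(p)\) represent infinitely many classes, and each class contains a sixth-power-free integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
A sixth-power-free integer that is a sixth power in \(K\) is divisible only by primes that ramify in \(K\). The map \(\QQ^*/\QQ^{*6}\to K^*/K^{*6}\) has thus a finite kernel, and the first statement follows from Theorem~\ref{thm:main}. The quadratic twist of \(E_k\) by \(-3\) is \(E_{-27k}\), which is \(3\)-isogenous to \(E_k\) over \(\QQ\). The rank of \(E_k\) over \(\QQ(\sqrt{-3})\) is therefore twice its rank over \(\QQ\), and this gives the second statement.
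\end{proof}

\end{document}
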